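\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary 1}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Zcal}{{\mathcal Z}}
\newcommand{\mfr}{{\mathfrak m}}
\newcommand{\FF}{\mathbf{F}}
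\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Non-affine zip strata and weak purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We show that for every prime $p$ there are families of $F$-zips whose strata are not affine over the base. The same happens for $G$-zips whenever $G$ has a simple factor of large rank. This disproves the general purity statement of Yatsyshyn and Wedhorn--Yatsyshyn. We also prove that weak purity holds for all reductive groups and all primes: over a locally noetherian base, the boundary of a stratum has pure codimension one in its closure. As an application, a zip orbit is affine if and only if its ring of regular functions is finitely generated.
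\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a scheme over an algebraic closure $k$ of $\FF_p$. An $F$-zip over $X$ is a vector bundle with a descending filtration $C^\bullet$, an ascending filtration $D_\bullet$, and isomorphisms $({\rm gr}_C^i)^{(p)}\simeq {\rm gr}^D_i$. Moonen and Wedhorn introduced this structure in \cite{MW} to describe the de Rham cohomology of families of varieties in characteristic $p$. Once the ranks of the graded pieces are fixed, the geometric fibers fall into finitely many isomorphism types, which cut $X$ into locally closed strata $X_w$. For the first cohomology of an abelian scheme, these are the Ekedahl--Oort strata.

A stratum is called \emph{pure} if the immersion $X_w\to X$ is an affine morphism. For $X$ locally noetherian, it is called \emph{weakly pure} if every irreducible component of $\overline{X}_w\setminus X_w$ has codimension one in $\overline{X}_w$. The first property implies the second. For the Newton strata of an $F$-crystal, weak purity is a theorem of de Jong and Oort \cite{dJO}, and purity is a theorem of Vasiu \cite{Vasiu}. In this paper we decide both questions for $F$-zips, with or without additional structure.

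The natural setting is that of Pink, Wedhorn and Ziegler (\cite{PWZ1}, \cite{PWZ2}). A cocharacter $\mu$ of a connected reductive $\FF_p$-group $G$, or more generally a zip datum, determines a group $E$ acting on $G_k$ with finitely many orbits $G_w$. A $G$-zip over $X$ is a morphism $X\to [E\backslash G_k]$, and $F$-zips correspond to $G=GL_n$. The strata of all $G$-zips of the given type are pure if and only if all the varieties $G_w$ are affine.

This is known in many cases. Nicole, Vasiu and Wedhorn proved purity for truncated Barsotti--Tate groups when $p\geq 5$ (\cite{NVW}). Purity also follows from the existence of Hasse invariants on closed strata. Goldring and Koskivirta constructed these for data of Hodge type and all $p$, and for arbitrary data when $p$ is large compared to the root system (\cite{GK1}, \cite{GK2}; see \cite{Boxer} for the PEL case). In \cite[\S 4]{GK2} they also gave a stratum which has no Hasse invariant, but this does not decide affineness. The affineness of all orbits, with no restriction on $G$, $\mu$ or $p$, is asserted by Yatsyshyn \cite[Th.~A]{Yat} and by Wedhorn and Yatsyshyn \cite[Th.~2.2]{WY}, and it is quoted in \cite[Rem.~3.32]{PWZ2}. Our first result shows that this assertion is false in every characteristic.

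\begin{thm1}[Th.~\ref{mainthm}, Cor.~\ref{cor groups}]
Let $p$ be a prime and let $n\geq 10^3p^{48}$. There is a cocharacter of $GL_n$ whose zip group has a non-affine orbit. In particular, there is an $F$-zip of rank $n$ over a smooth affine $k$-variety with a stratum which is not pure.

A cocharacter with a non-affine orbit also exists for every connected reductive $\FF_p$-group whose absolute root system has an irreducible component of rank greater than $2\cdot 10^3p^{48}$.
\end{thm1}

We have not tried to optimize the exponent. The rank has to grow with $p$, since purity holds for $F$-zips of rank at most $p$ (Remark \ref{rmk bound}).

In \cite[Cor.~C]{Yat} and \cite[Rem.~3.32]{PWZ2}, affineness is used to deduce that the type of a $G$-zip cannot jump only in codimension at least two. Theorem 1 removes the basis for that deduction. We show by a different argument that weak purity is nevertheless true.

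\begin{thm2}[Th.~\ref{thm weak}]
For every prime $p$, every zip datum and every $G$-zip over a locally noetherian $k$-scheme, all strata are weakly pure.
\end{thm2}

\begin{cor1}[Cor.~\ref{cor fg}]
An orbit $G_w$ is affine if and only if the $k$-algebra $\Ocal(G_w)$ is finitely generated. In particular, the rings of regular functions on the orbits of Theorem 1 are not finitely generated.
\end{cor1}

Thus no noetherian base change detects the failure of affineness through the codimension of the boundary. Open subsets of affine varieties with this kind of behaviour, and their relation to Hilbert's fourteenth problem, were studied by Neeman \cite{Neeman} and Brenner \cite{Brenner}.

Both proofs use the fact that an orbit has a finite cover on which the zip carries two complete flags in constant relative position (\cite{GK2}, \cite{Kos}). For Theorem 2, we measure by a length the failure of such a flag to extend across the closed point of a normal local surface. The zip structure makes this length invariant under Frobenius pullback, and this forces the flag to extend. For Theorem 1, we construct the flags first. A pair of functions $(x,y)$ defines a line in $\Ocal^2$ away from its common zeros. We show that the multiplicativity relation for Mennicke symbols (\cite{BMS}) can be realized by two flags in constant relative position. A chain of such relations leading from a collection of pairs to a suitable Frobenius twist of itself then gives an $F$-zip, whose type is constant away from the common zeros. We find such a chain in the ring of bounded functions on a non-archimedean open disc.

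The paper is organized as follows. Section 1 fixes notation and states the results on zip strata that we use. Section 2 contains the proof of weak purity. In section 3 we explain how to pass from relations between pairs of functions to $F$-zips. The functions are constructed in section 4, where we prove Theorem 1. Sections 3 and 4 do not depend on section 2.

\section{Background on zip strata}

\subsection{Zip data}\label{subsec data}
Let $G$ be a connected reductive group over $\FF_p$, with Frobenius homomorphism $\varphi$. We use the same letter for its base change to $k$. By a zip datum $\Zcal=(G,P,L,Q,M,\varphi)$ we mean the choice of two parabolic subgroups $P,Q$ over $k$, with Levi subgroups $L,M$ such that $\varphi(L)=M$. Its zip group is the smooth connected group
\begin{equation}
E:=\{(ua,u'\varphi(a)) \mid a\in L,\ u\in R_u(P),\ u'\in R_u(Q)\}\subset P\times Q.
\end{equation}
It acts on $G$ by $(b,b')\cdot g=bgb'^{-1}$, and $\GZip^\Zcal=[E\backslash G]$. A cocharacter $\mu$ of $G_k$ defines opposite parabolics $P_\pm$ with common Levi subgroup $L$, hence a zip datum with $P=P_-$ and $Q=\varphi(P_+)$.

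Write ${}^gH=gHg^{-1}$. As in \cite{PWZ1}, we choose a frame: a Borel subgroup $B\subset Q$, a maximal torus $T\subset B$ and an element $z\in G(k)$ with
\begin{equation}
{}^zB\subset P,\qquad {}^zT\subset L,\qquad \varphi({}^zB\cap L)=B\cap M,\qquad \varphi({}^zT)=T.
\end{equation}
Put $B_L:={}^zB\cap L$. Let $W$ be the Weyl group of $T$, and let $\dot w$ denote a representative of $w\in W$. If $I$ is the type of $P$, the set of minimal representatives of $W_I\backslash W$ is
\begin{equation}\label{eq IW}
{}^IW=\{w\in W \mid {}^{z\dot w}B\cap L=B_L\}.
\end{equation}
By \cite[Th.~7.5]{PWZ1}, the $E$-orbits in $G$ are the $G_w:=E\cdot z\dot w$ for $w\in{}^IW$. Given a $G$-zip $X\to\GZip^\Zcal$, we denote by $X_w$ the preimage of $[E\backslash G_w]$. For the tautological $G$-zip over $X=G$ we have $X_w=G_w$, and this stratum is pure exactly when it is affine.

\subsection{Flag strata}
For $w\in W$, consider the reduced locally closed subscheme
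\begin{equation}\label{eq Yw}
Y_w:=\{(g,aB_L)\in G\times L/B_L \mid a^{-1}g\varphi(a)\in zB\dot wB\}.
\end{equation}
The immersion $Y_w\to G\times L/B_L$ is affine. Indeed, this can be checked after pulling back to $G\times L$, where it follows from the affineness of $B\dot wB$. The next result is the case of a Borel subgroup in \cite[Prop.~3.2.2]{GK2} and \cite[Prop.~2.2.1]{Kos}.

\begin{proposition}\label{prop finite}
For $w\in{}^IW$, the first projection induces a finite \'etale surjection $Y_w\to G_w$.
\end{proposition}

To pass from $GL_n$ to other groups, we will use the following theorem.

\begin{theorem}[{\cite[Th.~2]{GK2}}]\label{thm discrete}
Let $f:G_1\to G_2$ be a homomorphism of connected reductive $\FF_p$-groups with central kernel, and let $\mu$ be a cocharacter of $G_{1,k}$. The map from the stack of $G_1$-zips of type $\mu$ to the stack of $G_2$-zips of type $f\circ\mu$ has discrete fibers on the underlying topological spaces.
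\end{theorem}

\subsection{The general linear group}\label{subsec GLn}
Let $\Fcal,\Gcal$ be complete flags in a vector space of dimension $n$. There exist a basis $b_1,\dots,b_n$ and a unique permutation $\tau$ such that
\begin{equation}\label{eq relpos}
\Fcal_i=\langle b_1,\dots,b_i\rangle,\qquad \Gcal_j=\langle b_i \mid \tau(i)\leq j\rangle.
\end{equation}
We call $\tau$ the relative position of $(\Fcal,\Gcal)$. Equivalently, $\{\tau(1),\dots,\tau(i)\}$ is the set of $j$ with $\Fcal_i\cap\Gcal_j\neq\Fcal_i\cap\Gcal_{j-1}$. Two flags of subbundles of a vector bundle have \emph{constant relative position} if $\tau$ is the same at all points of the base.

Let $G=GL_n$ and $n=n_1+\dots+n_r$. Let $P$, $Q$ and $L=M$ be the corresponding groups of block upper triangular, block lower triangular and block diagonal matrices. This zip datum comes from a cocharacter whose weights have multiplicities $n_1,\dots,n_r$, and its $G$-zips are $F$-zips with graded pieces of these ranks (\cite[\S 8.1]{PWZ2}). Let $\Ecal$ be the standard flag of $k^n$, and let $z$ be the permutation matrix
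\begin{equation}\label{eq z}
z:k^{n_1}\oplus\dots\oplus k^{n_r}\longrightarrow k^{n_r}\oplus\dots\oplus k^{n_1}
\end{equation}
which reverses the order of the summands. We obtain a frame by taking for $T$ the diagonal torus and for $B$ the stabilizer of $z^{-1}\Ecal$. Then ${}^zB$ is the stabilizer of $\Ecal$, and \eqref{eq IW} and \eqref{eq Yw} take the following form.

\begin{lemma}\label{lemma dictionary}
The $Y_w$ are the loci of $G\times L/B_L$ on which the pair
\[
\bigl(a\Ecal,\ g\varphi(a)z^{-1}\Ecal\bigr)
\]
has a given relative position $\tau$. One has $w\in{}^IW$ if and only if $\tau$ is increasing on each of the consecutive intervals of lengths $n_1,\dots,n_r$ of $\{1,\dots,n\}$.
\end{lemma}

\section{Weak purity}

\subsection{Flags on a punctured surface}
Let $(\Lambda,\mfr)$ be a normal noetherian local domain of dimension $2$ containing $k$. Put $S:=\Spec(\Lambda)$ and $S^\circ:=S\setminus\{\mfr\}$, and write $\Gamma$ for sections over $S^\circ$. Then $\Gamma(\Ocal)=\Lambda$. For a vector bundle $\Vcal$ on $S^\circ$, the $\Lambda$-module $\Gamma(\Vcal)$ is finitely generated and restricts to $\Vcal$ on $S^\circ$.

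In this subsection, a \emph{flag} is a complete flag $\Fcal$ of subbundles of $\Ocal_{S^\circ}^n$. Write $\Lcal_i(\Fcal):=\Fcal_i/\Fcal_{i-1}$ and define
\begin{equation}
\delta_i(\Fcal):=\length_\Lambda\Coker\bigl(\Gamma(\Fcal_i)\to\Gamma(\Lcal_i(\Fcal))\bigr),\qquad \delta(\Fcal):=\sum_{i=1}^n\delta_i(\Fcal).
\end{equation}
The cokernels are supported at $\mfr$, so these numbers are finite. The invariant $\delta$ plays the role of a local second Chern class.

Let $\sim$ be the equivalence relation on flags generated by the following two rules: $\Fcal\sim g\Fcal$ for $g\in GL_n(\Lambda)$, and $\Fcal\sim\Gcal$ if $\Fcal,\Gcal$ have constant relative position. It is preserved by the pullback $\Fcal\mapsto\Fcal^{(p)}$ along the absolute Frobenius.

\begin{lemma}\label{lemma delta}
If $\Fcal\sim\Gcal$, then $\delta(\Fcal)=\delta(\Gcal)$, and the line bundles $\Lcal_i(\Fcal)$ are isomorphic to the $\Lcal_i(\Gcal)$ up to a permutation.
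\end{lemma}

\begin{proof}
This is clear for $\Gcal=g\Fcal$. Assume that $\Fcal,\Gcal$ have constant relative position $\tau$. Since $S^\circ$ is reduced, they define a morphism to the variety of pairs of flags in position $\tau$. A reduced expression of $\tau$ presents this variety as an iterated fiber product of the varieties attached to simple transpositions. We may therefore assume that $\tau=(i,i+1)$.

Then $\Fcal_j=\Gcal_j$ for $j\neq i$, and $\Vcal:=\Fcal_{i+1}/\Fcal_{i-1}$ is the direct sum of $\Lcal_i(\Fcal)$ and $\Lcal_i(\Gcal)$. This gives the assertion on line bundles. It also shows that the sequence
\[
0\to\Gamma(\Lcal_i(\Fcal))\to\Gamma(\Vcal)\to\Gamma(\Lcal_{i+1}(\Fcal))\to 0
\]
is exact. The exact sequence
\[
0\to\Gamma(\Fcal_i)/\Gamma(\Fcal_{i-1})\to\Gamma(\Fcal_{i+1})/\Gamma(\Fcal_{i-1})\to\Gamma(\Fcal_{i+1})/\Gamma(\Fcal_i)\to 0
\]
injects into it term by term. By the snake lemma,
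\[
\delta_i(\Fcal)+\delta_{i+1}(\Fcal)=\length_\Lambda\Coker\bigl(\Gamma(\Fcal_{i+1})\to\Gamma(\Vcal)\bigr).
\]
The right-hand side is the same for $\Fcal$ and $\Gcal$, and so is $\delta_j$ for $j\neq i,i+1$.
\end{proof}

\begin{proposition}\label{prop extend}
If $\Fcal\sim\Fcal^{(p)}$, then $\Fcal$ extends to a complete flag of subbundles of $\Ocal_S^n$.
\end{proposition}

\begin{proof}
We have $\Fcal\sim\Fcal^{(p^e)}$ for all $e$, so $\delta(\Fcal^{(p^e)})$ does not depend on $e$. Write $\Lcal_i=\Lcal_i(\Fcal)$. By Lemma \ref{lemma delta}, the $\Lcal_i^{p}$ are a permutation of the $\Lcal_i$. Hence there is a power $q>1$ of $p$ such that all $\Lcal_i^{q-1}$ are trivial. Fix trivializations.

We show by descending induction on $i$ that $\Gamma(\Fcal_i)$ is a direct summand of $\Lambda^n$. This holds for $i=n$. Assume it for $i$. Then $\Gamma(\Fcal_i)$ is free. Let $s_1,\dots,s_i\in\Gamma(\Lcal_i)$ be the images of a basis, and put $f_j:=s_j^{q-1}\in\Lambda$. For $r\geq1$, identify $\Lcal_i^{q^r}$ with $\Lcal_i$. The image of $\Gamma(\Fcal_i^{(q^r)})$ in $\Gamma(\Lcal_i)$ is then generated by the sections
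\[
s_j^{q^r}=f_j^{(q^r-1)/(q-1)}s_j.
\]
If all $f_j$ were in $\mfr$, this image would lie in $\mfr^r\Gamma(\Lcal_i)$. We would get $\delta(\Fcal^{(q^r)})\geq r$ for all $r$, which is impossible. So some $f_j$ is a unit. Then $s_j$ trivializes $\Lcal_i$, and $\Gamma(\Fcal_i)\to\Gamma(\Lcal_i)=\Lambda s_j$ is a split surjection. Its kernel $\Gamma(\Fcal_{i-1})$ is therefore a direct summand.
\end{proof}

\subsection{The boundary of a stratum}

\begin{theorem}\label{thm weak}
Let $\Zcal$ be a zip datum, $X$ a locally noetherian $k$-scheme and $X\to\GZip^\Zcal$ a $G$-zip. For every $w\in{}^IW$, each irreducible component of $\overline X_w\setminus X_w$ has codimension one in $\overline X_w$.
\end{theorem}

\begin{proof}
Let $\eta$ be a generic point of $\overline X_w\setminus X_w$. The local ring of $\overline X_w$ at $\eta$ has positive dimension, and all points of its punctured spectrum lie in $X_w$. Suppose that its dimension is at least $2$. Take the completion of its strict henselization, and then the quotient by a suitable prime ideal. This gives a complete local domain $\Lambda_0$ of dimension $2$ with separably closed residue field. Since $E$ is smooth, the $G$-zip over $\Lambda_0$ is given by an element $g\in G(\Lambda_0)$. It maps the punctured spectrum into $G_w$ and the closed point outside $G_w$.

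By Proposition \ref{prop finite}, the generic point lifts to $Y_w$ over a finite extension of the fraction field. Let $\Lambda$ be the normalization of $\Lambda_0$ in this extension. It is local and finite over $\Lambda_0$, because $\Lambda_0$ is complete. Define $S$ and $S^\circ$ as above. As $S^\circ$ is normal and $Y_w\to G_w$ is finite, the lift extends to a morphism $(g,\lambda):S^\circ\to Y_w$, where $\lambda:S^\circ\to L/B_L$.

Embed $G$ in some $GL_n$ over $\FF_p$, and choose a complete flag $\Ecal$ of $k^n$ stable under ${}^zB$. The flag $z^{-1}\Ecal$ is stable under $B$. The stabilizer of $\Ecal$ in $L(k)$ is solvable and contains $B_L(k)$, so it equals $B_L(k)$. Hence $\theta:aB_L\mapsto a\Ecal$ is a finite morphism from $L/B_L$ to the flag variety of $GL_n$. Put $\Fcal:=\theta\circ\lambda$. Writing locally $\lambda=aB_L$, we have
\begin{equation}
\Fcal=a\Ecal\ \sim\ g\varphi(a)z^{-1}\Ecal\ \sim\ \varphi(a)z^{-1}\Ecal\ \sim\ \varphi(a)\Ecal^{(p)}=\Fcal^{(p)}.
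\end{equation}
Indeed, these four flags do not depend on the choice of $a$, since $\varphi(B_L)\subset B$. By \eqref{eq Yw}, the first two have everywhere the relative position of $(\Ecal,z\dot wz^{-1}\Ecal)$. The second and the third differ by $g\in GL_n(\Lambda)$. The last two have everywhere the relative position of $(z^{-1}\Ecal,\Ecal^{(p)})$.

By Proposition \ref{prop extend}, the morphism $\theta\circ\lambda$ extends to $S$. So does $\lambda$, because $\theta$ is finite and $S$ is normal. The preimage of $Y_w$ under $(g,\lambda):S\to G\times L/B_L$ is an affine subscheme of $S$ containing $S^\circ$. Since $S^\circ$ is not affine, it is all of $S$. Hence $g$ maps the closed point into $G_w$, a contradiction.
\end{proof}

The passage from such a statement to finite generation is standard (compare \cite[\S 3]{Brenner}).

\begin{corollary}\label{cor fg}
The orbit $G_w$ is affine if and only if $\Ocal(G_w)$ is a finitely generated $k$-algebra.
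\end{corollary}

\begin{proof}
The condition is clearly necessary. Assume that it holds, so that $X:=\Spec(\Ocal(G_w))$ is a normal affine variety. As $G_w$ is quasi-affine, it is a dense open subset of $X$. The inclusion $G_w\to G$ extends to a morphism $f:X\to\overline G_w$, which defines a $G$-zip over $X$. The composition of $f:X_w\to G_w$ with $G_w\subset X$ agrees with the inclusion $X_w\subset X$ on a dense open subset, hence everywhere. Thus $X_w=G_w$. Since $X$ is normal and affine with $\Ocal(X)=\Ocal(G_w)$, the complement of $G_w$ contains no divisor. By Theorem \ref{thm weak}, it is empty.
\end{proof}

\section{$F$-zips attached to pairs of functions}

In this section, $A$ is a reduced $k$-algebra and $U\subset\Spec(A)$ is a non-empty open subscheme. We do not assume that $A$ is noetherian.

\subsection{Words and links}
A \emph{pair} is an element $(x,y)\in A^2$ such that $x$ and $y$ have no common zero on $U$. A \emph{word} is a finite sequence $\ba$ whose letters are pairs or the symbol $*$. We attach the module $A^2$ to a pair and the module $A$ to $*$. Let $V(\ba)$ be the direct sum of the modules attached to the letters of $\ba$, filtered by its partial sums. Over $U$, a pair $(x,y)$ spans a line subbundle of $\Ocal_U^2$. These lines refine the filtration to a complete flag $\Fcal(\ba)$ of $V(\ba)\otimes\Ocal_U$, in which each pair occupies two consecutive positions.

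\begin{definition}\label{def link}
A link between the words $\ba$ and $\bb$ is an isomorphism of $A$-modules $g:V(\bb)\to V(\ba)$ with the following properties:
\begin{enumerate}[(i)]
\item The flags $\Fcal(\ba)$ and $g\Fcal(\bb)$ have constant relative position $\tau$ on $U$.
\item \label{item increasing} The permutation $\tau$ is increasing on the two positions of each pair of $\ba$, and $\tau^{-1}$ is increasing on the two positions of each pair of $\bb$.
\end{enumerate}
The rank of the link is the rank of $V(\ba)$.
\end{definition}

Note that $g$ must be invertible over all of $\Spec(A)$, whereas the flags are only defined on $U$. We denote by $\ba^{(p)}$ and $g^{(p)}$ the results of raising all entries to the $p$-th power, and by $\ba^\op$ the word $\ba$ read backwards. A shuffle of two words is a word obtained by interleaving their letters, keeping the order within each.

\begin{lemma}\label{lemma formal}
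Let $g$ be a link between $\ba$ and $\bb$, and $g'$ a link between $\ba'$ and $\bb'$.
\begin{enumerate}[(1)]
\item The map $g^{-1}$ is a link between $\bb$ and $\ba$, and $g^{(p)}$ is a link between $\ba^{(p)}$ and $\bb^{(p)}$.
\item \label{item shuffle} The map $g\oplus g'$ is a link between any shuffle of $\ba,\ba'$ and any shuffle of $\bb,\bb'$. In particular, a word is linked to each of its rearrangements.
\item \label{item GL2} The words remain linked if a pair in one of them is replaced by a translate under $GL_2(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because the definition is symmetric and relative position is invariant under field extensions, in particular under Frobenius. For the second, fix a point of $U$ and choose bases as in \eqref{eq relpos} for $g$ and for $g'$. Each step of a shuffled flag is a direct sum of steps of the two given flags, so the union of the two bases is adapted to both shuffled flags. The resulting permutation depends only on the shuffles and on the permutations of $g$ and $g'$, and it satisfies \eqref{item increasing}. Applying this repeatedly to the identity links of one-letter words gives all rearrangements. For the third assertion, compose $g$ with a block diagonal matrix.
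\end{proof}

Let $\Mcal$ be the free commutative monoid on the $GL_2(A)$-orbits of pairs, and write $[x,y]$ for the orbit of $(x,y)$. Thus
\begin{equation}\label{eq symbols}
[x,y]=[y,x]=[x,-y]=[x,y+cx]\qquad\text{for all }c\in A.
\end{equation}
The rule $[x,y]^{(p)}=[x^p,y^p]$ defines an endomorphism of $\Mcal$. The \emph{content} of a word is the sum in $\Mcal$ of the classes of its pairs. We say that $a,b\in\Mcal$ are \emph{linked in rank $N$} if they are the contents of two words joined by a link of rank $N$. By Lemma \ref{lemma formal}, this relation is symmetric and compatible with Frobenius, and links can be added, their ranks adding as well. We do not claim that it is transitive.

\subsection{The multiplicativity link}

\begin{proposition}\label{prop mult}
Let $m\geq 1$ and let $(x,y_1),\dots,(x,y_m)$ be pairs. Then $[x,y_1\cdots y_m]$ and $\sum_{i=1}^m[x,y_i]$ are linked in rank $2m$.
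\end{proposition}

\begin{proof}
Let $\bb=((x,y_1),\dots,(x,y_m))$, $V=V(\bb)$ and $\Gcal=\Fcal(\bb)$. Denote by $e_1,f_1,\dots,e_m,f_m$ the standard basis of $V$ and by $e_i^*,f_i^*$ the dual basis. Put $v_i:=xe_i+y_if_i$. Thus $\Gcal_{2i}=\langle e_1,f_1,\dots,e_i,f_i\rangle$ and $\Gcal_{2i-1}=\Gcal_{2i-2}+\langle v_i\rangle$. For $1\leq i<m$, define
\begin{equation}
u_i:=f_i+v_{i+1},\qquad \xi_i:=y_ie_i^*-xf_i^*+e_{i+1}^*.
\end{equation}
We have $\xi_i(v_{i+1})=x$ and $\xi_i(f_i)=-x$, while $\xi_i$ kills all other $v_j$ and $f_j$. Hence $\xi_i(u_j)=0$ and $\xi_i(v_1)=0$ for all $i,j$. Set $K_i:=\langle u_1,\dots,u_i\rangle$ and $H_i:=\bigcap_{j\geq i}\Ker(\xi_j)$. We obtain a filtration
\begin{equation}\label{eq filtration}
0\subset K_1\subset\dots\subset K_{m-1}\subset H_1\subset\dots\subset H_{m-1}\subset V.
\end{equation}

The forms $\xi_1,\dots,\xi_{m-1},e_1^*,f_1^*,\dots,f_m^*$ are a basis of the dual of $V$. So $(e_1^*,f_1^*,\dots,f_m^*)$ identifies $H_1$ with $A^{m+1}$. In these coordinates, $u_i$ has $f_i^*(u_i)=1$ and $f_{i+1}^*(u_i)=y_{i+1}$, and its other coordinates vanish. It follows that all graded pieces of \eqref{eq filtration} are free. They have rank one, except for $H_1/K_{m-1}$, which is identified with $A^2$ by the two forms
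\[
e_1^*\qquad\text{and}\qquad\sum_{i=1}^m(-1)^{m-i}y_{i+1}\cdots y_m\,f_i^*.
\]
The image of $v_1$ in $A^2$ is the pair $(x,y)$, where $y=(-1)^{m-1}y_1\cdots y_m$. A splitting of \eqref{eq filtration} therefore identifies $V$ with $V(\ba)$, where $\ba$ is the word consisting of $(x,y)$ with $m-1$ symbols $*$ on each side. The flag $\Fcal(\ba)$ is obtained from \eqref{eq filtration} by inserting $K_{m-1}+\langle v_1\rangle$.

We compute its position relative to $\Gcal$ at a point of $U$. All $v_i$ are non-zero there, so $u_i\in\Gcal_{2i+1}\setminus\Gcal_{2i}$ and $v_1\in\Gcal_1\setminus\{0\}$. This determines $\tau(1),\dots,\tau(m)$. The form $\xi_i$ vanishes on $\Gcal_{2i-1}$ but not on $\Gcal_{2i}$. Hence the filtration induced by $\Gcal$ on $H_i$ does not jump at $2i,2i+2,\dots,2m-2$, and by dimension it jumps at all other indices. We find
\[
(\tau(1),\dots,\tau(2m))=(3,5,\dots,2m-1,\ 1,\ 2m,\ 2,4,\dots,2m-2)
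\]
at every point of $U$. Finally, $\tau(m)<\tau(m+1)$ and $\tau^{-1}(2i-1)\leq m<\tau^{-1}(2i)$ for all $i$, which is condition \eqref{item increasing} of Definition \ref{def link}.
\end{proof}

\subsection{A criterion for non-affineness}

\begin{proposition}\label{prop criterion}
Let $r\geq1$ and $a_0,\dots,a_r\in\Mcal$. Assume the following:
\begin{enumerate}[(a)]
\item For $1\leq i\leq r$, the elements $a_{i-1}$ and $a_i$ are linked in rank $N_i$.
\item \label{item twist} One has $a_r=a_0^{(p^{2r})}$.
\item \label{item unit} There is a class $[x,y]$ occurring in $a_0$ such that $x,y$ do not generate the unit ideal of $\Ocal(U)$.
\end{enumerate}
Then for every $n\geq 2(N_1+\dots+N_r)$, there is a cocharacter of $GL_n$, with weights of multiplicity at most $2$, whose zip group has a non-affine orbit.
\end{proposition}

\begin{proof}
We first construct a word $\bd$ which is linked to $(\bd^{(p)})^\op$. Twist the $i$-th link by the $p^{2(r-i)}$-th power map, and take the direct sum over $i$. This gives a link of rank $N:=\sum N_i$ between words $\ba$ and $\bb$ with contents
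\[
\sum_{i=1}^r a_{i-1}^{(p^{2(r-i)})}\qquad\text{and}\qquad\sum_{i=1}^r a_i^{(p^{2(r-i)})}.
\]
By \eqref{item twist}, the words $\bb$ and $\ba^{(p^2)}$ have the same content. They also contain the same number of symbols $*$, since $V(\ba)$ and $V(\bb)$ have the same rank. By Lemma \ref{lemma formal}\eqref{item GL2}, we may assume that $\bb$ is a rearrangement of $\ba^{(p^2)}$. Write $\bb=\bc^{(p)}$, where $\bc$ is a rearrangement of $\ba^{(p)}$, and consider the concatenations
\[
\bd:=\ba\cdot\bc^\op,\qquad (\bd^{(p)})^\op=\bb\cdot(\ba^{(p)})^\op.
\]
They are linked in rank $2N$ by Lemma \ref{lemma formal}\eqref{item shuffle}. By the same lemma, the words $\bd$ and $(\bd^{(p)})^\op$ remain linked if we append $n-2N$ symbols $*$ to $\bd$. We do so, and denote the link by $g_0\in GL_n(A)$.

Take the zip datum of section \ref{subsec GLn} whose blocks correspond to the letters of $\bd$, with size $2$ for a pair and size $1$ for $*$. Then $L/B_L$ is a product of projective lines, and the pairs of $\bd$ define a morphism $\lambda:U\to L/B_L$. Put $g:=g_0z$, with $z$ as in \eqref{eq z}. If $\lambda=aB_L$ locally, then
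\[
a\Ecal=\Fcal(\bd),\qquad g\varphi(a)z^{-1}\Ecal=g_0\,\Fcal\bigl((\bd^{(p)})^\op\bigr).
\]
Since $g_0$ is a link and $U$ is reduced, Lemma \ref{lemma dictionary} shows that $(g,\lambda)$ is a morphism $U\to Y_w$ for a single element $w\in{}^IW$.

Suppose that $G_w$ is affine. Then $Y_w$ is affine by Proposition \ref{prop finite}. For each pair $(x',y')$ of $\bd$, the morphism $(x':y'):U\to\PP^1$ factors through $Y_w$. The tautological inclusion $\Ocal(-1)\to\Ocal^2$ splits over the affine scheme $Y_w$, hence also over $U$. This means that $x',y'$ generate the unit ideal of $\Ocal(U)$. But $\bd$ contains a $GL_2(A)$-translate of a Frobenius twist of the pair in \eqref{item unit}, a contradiction.
\end{proof}

\section{A non-affine stratum}

\subsection{Statement}
We now prove the main result, by producing a ring $A$ to which Proposition \ref{prop criterion} applies.

\begin{theorem}\label{mainthm}
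For every $n\geq10^3p^{48}$, there is a cocharacter of $GL_n$, with weights of multiplicity at most $2$, such that one of the orbits $G_w$ is not affine.
\end{theorem}

\subsection{Bounded functions on the open disc}
Let $K$ be the completion of an algebraic closure of $k((\varpi))$, with valuation $v:K^\times\to\QQ$ and valuation ring $\Ocal_K$. Let $\Hcal\subset K[[t]]$ be the ring of series which converge on the open unit disc. For $d>0$, the formula
\[
v_d\Bigl(\sum_l b_lt^l\Bigr):=\min_l\,(v(b_l)+ld)
\]
defines a valuation on $\Hcal$, and $\Hcal$ is complete for this family of valuations. Put $A:=\Ocal_K[[t]]$. Since $v_d(f)$ decreases to $\inf_l v(b_l)$ as $d\to0$, we have
\begin{equation}\label{eq bounded}
A=\{f\in\Hcal \mid \lim_{d\to0}v_d(f)\geq0\}.
\end{equation}
We also use the following standard fact (\cite{Lazard}): if $f,h\in\Hcal$ with $h\neq0$, and if $f$ vanishes at each zero of $h$ in the disc with at least the same multiplicity, then $f/h\in\Hcal$. The infinite products and interpolation series below are classical tools (\cite{Lazard}, \cite{vdP}).

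\begin{proposition}\label{prop functions}
Let $R\geq1$ be an integer and $m:=36R$. There are elements $x_i,\alpha_i,\beta_i\in A$, indexed by $i\in\ZZ/3\ZZ$, with the following properties:
\begin{enumerate}[(1)]
\item \label{item relation} One has $x_{i+1}^m=\alpha_ix_i+\beta_ix_{i-1}^{Rm}$ for all $i$.
\item \label{item proper} The ideal $(x_0,x_1,x_2)$ is not the unit ideal of $A$.
\item \label{item sections} The open subscheme $U:=\Spec(A)\setminus V(x_0,x_1,x_2)$ satisfies $\Ocal(U)=A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu:=6R$. For $j\geq0$, define
\[
N_j:=\nu^{2j},\qquad d_j:=\nu^{-3j},\qquad \varepsilon_j:=N_jd_j=\nu^{-j}.
\]
Choose $c_j\in K$ with $v(c_j)=\varepsilon_j$, and set $h_j:=1-t^{N_j}/c_j$. All zeros of $h_j$ have valuation $d_j$, and
\begin{equation}\label{eq hj}
v_d(1-h_j)=N_jd-\varepsilon_j,\qquad v_d(h_j)=\min\bigl(0,N_j(d-d_j)\bigr).
\end{equation}
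For $i\in\ZZ/3\ZZ$, choose $\gamma_i\in K$ whose valuation is the rational number $\sum_{j\equiv i}\varepsilon_j$, and define
\[
x_i:=\gamma_i\prod_{j\equiv i}h_j .
\]
By \eqref{eq hj}, the product converges in $\Hcal$ and
\begin{equation}\label{eq vx}
v_d(x_i)=\sum_{l\equiv i}N_l\min(d,d_l).
\end{equation}
This is positive, so $x_i\in A$. The constant terms $\gamma_i$ lie in the maximal ideal of $\Ocal_K$, which gives \eqref{item proper}. Since $\sum\varepsilon_l$ converges, $v_d(x_i)$ tends to $0$ as $d\to0$. By \eqref{eq bounded}, we deduce for every $e\geq0$:
\begin{equation}\label{eq saturated}
f\in\Hcal\ \text{ and }\ x_i^ef\in A\quad\Longrightarrow\quad f\in A.
\end{equation}
An element $f\in\Ocal(U)$ lies in the fraction field of $A$, and $x_0^ef,\,x_1^ef\in A$ for some $e$. As $x_0$ and $x_1$ have no common zero in the disc, $f$ lies in $\Hcal$. Now \eqref{item sections} follows from \eqref{eq saturated}.

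It remains to prove \eqref{item relation}. Fix $i$, and let $j\equiv i$. For $d=d_j$, the term $N_l\min(d,d_l)$ equals $\nu^{-(l-j)}\varepsilon_j$ if $l\geq j$, and $\nu^{-2(j-l)}\varepsilon_j$ if $l\leq j$. In \eqref{eq vx}, the sum for $x_{i+1}$ contains the index $j+1$. The sum for $x_{i-1}$ runs over $j+2,j+5,\dots$ and over the non-negative numbers among $j-1,j-4,\dots$. Summing geometric series, we get
\begin{equation}\label{eq estimates}
v_{d_j}(x_{i+1})\geq\nu^{-1}\varepsilon_j,\qquad v_{d_j}(x_{i-1})\leq3\nu^{-2}\varepsilon_j,\qquad v_{d_j}(x_i)\leq2\varepsilon_j.
\end{equation}

Let $\Hcal_j$ be the ring of Laurent series which converge on the circle $v(t)=d_j$. It is complete for $v_{d_j}$. For $l>j$ we have $v_{d_j}(h_l-1)>0$. For $l<j$, the polynomial $h_l$ is a monomial times an element $h$ with $v_{d_j}(h-1)>0$. Hence
\[
y_j:=x_{i-1}^{Rm}\,x_i/h_j
\]
is a unit of $\Hcal_j$. Since $v_{d_j}(h_j)=0$, the estimates \eqref{eq estimates} give
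\begin{equation}
v_{d_j}(x_{i+1}^m/y_j)\geq\Bigl(\frac m\nu-\frac{3Rm}{\nu^2}-2\Bigr)\varepsilon_j=(6-3-2)\varepsilon_j=\varepsilon_j.
\end{equation}
We reduce $x_{i+1}^m/y_j$ modulo $h_j\Hcal_j$ by substituting $c_j$ for $t^{N_j}$. This does not decrease $v_{d_j}$. We obtain a polynomial $r_j$ of degree less than $N_j$ such that
\begin{equation}\label{eq rj}
v_{d_j}(r_j)\geq\varepsilon_j,\qquad r_jy_j\equiv x_{i+1}^m\pmod{h_j\Hcal_j}.
\end{equation}
The bound on the degree implies that for every $d>0$,
\[
v_d(r_j)\geq\varepsilon_j+\min\bigl(0,N_j(d-d_j)\bigr)=\varepsilon_j+v_d(h_j).
\]
Define $s_j:=(1-h_j)\,r_j\,x_i/h_j\in\Hcal$. By \eqref{eq hj}, we have $v_d(s_j)\geq N_jd+v_d(x_i)\geq N_jd$ for all $d>0$. Therefore the series
\[
\beta_i:=\sum_{j\equiv i}s_j
\]
converges in $\Hcal$ to an element of $A$.

For $l\equiv i$ with $l\neq j$, the element $s_l$ is divisible by $h_j$, and the series of the $s_l/h_j$ converges in $\Hcal_j$. Together with \eqref{eq rj}, this gives
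\[
\beta_ix_{i-1}^{Rm}\equiv s_jx_{i-1}^{Rm}=(1-h_j)r_jy_j\equiv x_{i+1}^m\pmod{h_j\Hcal_j}.
\]
This holds for all $j\equiv i$. So $x_{i+1}^m-\beta_ix_{i-1}^{Rm}$ vanishes at every zero of $x_i$ with at least the same multiplicity. Its quotient $\alpha_i$ by $x_i$ lies in $\Hcal$, and hence in $A$ by \eqref{eq saturated}.
\end{proof}

\begin{rmk}
The products have to be infinite: the first inequality of \eqref{eq estimates} uses the factor $h_{j+1}$, which would be missing for a largest index $j$.
\end{rmk}

\subsection{The chain of links}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $q:=p^8$ and $R:=q^2$. Take $A$, $U$, $m$ and $x_i,\alpha_i,\beta_i$ as in Proposition \ref{prop functions}. By relation \eqref{item relation} of that proposition, a prime ideal which contains two of the $x_i$ contains the third, and a prime ideal which contains $x_i$ and $\beta_i$ contains $x_{i+1}$. Hence $(x_i,x_{i+1})$ and $(x_i,\beta_i)$ are pairs. Define
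\[
a_0:=\sum_{i\in\ZZ/3\ZZ}\Bigl((R-1)m\,[x_i,x_{i+1}]+[x_i,\beta_i]\Bigr).
\]
This is a sum of $c:=3((R-1)m+1)\leq108R^2$ classes. We construct four links, each of which is a sum of links from Proposition \ref{prop mult}. Classes which do not change are carried by identity links of rank $2$.

First we combine the copies of $[x_i,x_{i+1}]$ in groups of $m$. This links $a_0$ in rank $2c$ to
\[
a_1:=\sum_i\Bigl((R-1)[x_i,x_{i+1}^m]+[x_i,\beta_i]\Bigr).
\]
By \eqref{eq symbols}, we have $[x_i,x_{i+1}^m]=[x_i,\beta_ix_{i-1}^{Rm}]$. This class is linked to $[x_i,\beta_i]+Rm\,[x_{i-1},x_i]$. Hence $a_1$ is linked in rank $2Rc$ to
\[
a_2:=\sum_i\Bigl((R-1)Rm\,[x_{i-1},x_i]+R\,[x_i,\beta_i]\Bigr)=R\,a_0.
\]
Now write $a_0=\sum_{l=1}^c[y_l,y_l']$, so that $a_2=q^2\sum_l[y_l,y'_l]$. Combining in groups of $q$, we link $a_2$ in rank $2Rc$ to
\[
a_3:=q\sum_l[y_l,(y'_l)^q].
\]
Doing the same in the other variable, we link $a_3$ in rank $2qc$ to
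\[
a_4:=\sum_l[y_l^q,(y'_l)^q]=a_0^{(p^8)}.
\]

The class $[x_0,x_1]$ occurs in $a_0$, and $x_0,x_1$ do not generate the unit ideal of $\Ocal(U)=A$. So Proposition \ref{prop criterion} applies with $r=4$. Twice the sum of the four ranks is
\[
4c\,(2R+q+1)\leq432R^2(2R+q+1)\leq10^3R^3=10^3p^{48},
\]
which proves the theorem.
\end{proof}

\subsection{Other reductive groups}

\begin{corollary}\label{cor groups}
Let $G$ be a connected reductive group over $\FF_p$ whose absolute root system has an irreducible component of rank greater than $2\cdot10^3p^{48}$. Then $G_k$ has a cocharacter whose zip group has a non-affine orbit.
\end{corollary}

\begin{proof}
Put $n:=10^3p^{48}$. The simply connected cover of the derived group of $G$ has a factor which is the Weil restriction of a quasi-split, absolutely almost simple group of rank at least $2n+1$. This group is of classical type. Its Dynkin diagram contains either a subdiagram of type $A_n$ fixed pointwise by Frobenius, or two non-adjacent subdiagrams of type $A_n$ exchanged by Frobenius. In both cases the factor contains a Weil restriction of $SL_{n+1}$, and hence contains $GL_{n}\subset SL_{n+1}$ over $\FF_p$. We obtain a homomorphism $f:GL_n\to G$ with central kernel.

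Let $\mu$ be the cocharacter of Theorem \ref{mainthm} and $O\subset GL_n$ a non-affine orbit. Let $O'\subset G$ be the orbit of the zip group of $f\circ\mu$ which contains $f(O)$. By Theorem \ref{thm discrete}, $O$ is closed in $f^{-1}(O')$. Since $f$ is an affine morphism, $O'$ cannot be affine.
\end{proof}

\begin{rmk}\label{rmk bound}
By \cite[Th.~3]{GK2}, each $G_w$ is the non-vanishing locus of a section of a line bundle on $\overline G_w$, and is therefore affine, as soon as $L$ has an ample and orbitally $p$-close character $\chi$. For $GL_n$, the last condition means that the non-zero numbers $|\langle\chi,\alpha^\vee\rangle|$, where $\alpha$ runs over the roots, have ratios at most $p-1$. If $L$ has at most $p$ blocks, a character given by consecutive powers of the determinants of the blocks has both properties. Hence the smallest rank $n(p)$ in which purity fails for $F$-zips satisfies
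\[
p<n(p)\leq10^3p^{48}.
\]
We do not determine its exact order of growth.
\end{rmk}

\begin{thebibliography}{PWZ15}

\bibitem[BMS67]{BMS}
H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[Box15]{Boxer}
G.~Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, Ph.D. thesis, Harvard University, 2015.

\bibitem[Bre02]{Brenner}
H.~Brenner, \emph{On superheight conditions for the affineness of open subsets}, J. Algebra \textbf{247} (2002), 37--56.

\bibitem[dJO00]{dJO}
A.~J.~de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem[GK19a]{GK1}
W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019), 887--984.

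\bibitem[GK19b]{GK2}
W.~Goldring and J.-S.~Koskivirta, \emph{Stratifications of flag spaces and functoriality}, Int. Math. Res. Not. (2019), no.~12, 3646--3682. Numbering as in arXiv:1608.01504.

\bibitem[Kos18]{Kos}
J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, Canad. Math. Bull. \textbf{61} (2018), 572--587. Numbering as in arXiv:1703.05197.

\bibitem[Laz62]{Lazard}
M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962), 47--75.

\bibitem[MW04]{MW}
B.~Moonen and T.~Wedhorn, \emph{Discrete invariants of varieties in positive characteristic}, Int. Math. Res. Not. (2004), no.~72, 3855--3903.

\bibitem[Nee88]{Neeman}
A.~Neeman, \emph{Steins, affines and Hilbert's fourteenth problem}, Ann. of Math. (2) \textbf{127} (1988), 229--244.

\bibitem[NVW10]{NVW}
M.-H.~Nicole, A.~Vasiu and T.~Wedhorn, \emph{Purity of level $m$ stratifications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 925--955.

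\bibitem[PWZ11]{PWZ1}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011), 253--300.

\bibitem[PWZ15]{PWZ2}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{$F$-zips with additional structure}, Pacific J. Math. \textbf{274} (2015), 183--236. Numbering as in arXiv:1208.3547.

\bibitem[vdP74]{vdP}
M.~van der Put, \emph{The non-archimedean corona problem}, M\'em. Soc. Math. France \textbf{39--40} (1974), 287--317.

\bibitem[Vas06]{Vasiu}
A.~Vasiu, \emph{Crystalline boundedness principle}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{39} (2006), 245--300.

\bibitem[WY14]{WY}
T.~Wedhorn and Y.~Yatsyshyn, \emph{Purity of zip strata with applications to Ekedahl--Oort strata of Shimura varieties of Hodge type}, preprint, arXiv:1404.0577.

\bibitem[Yat12]{Yat}
Y.~Yatsyshyn, \emph{Purity of $G$-zips}, preprint, arXiv:1210.8396.

\end{thebibliography}

\end{document}
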